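\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[width=445pt, height=651pt, hcentering, vcentering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Coxeter groups and cubulated hyperbolic groups\\ as thin subgroups of $\SL_n(\Z)$}
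\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that an irreducible Coxeter group of finite rank, which is neither finite nor affine, is isomorphic to a Zariski dense subgroup of $\SL_n(\Z)$ for all sufficiently large $n$. The same holds for every nonelementary cubulated hyperbolic group without nontrivial finite normal subgroups, in particular for the fundamental group of every closed hyperbolic 3-manifold. No passage to a subgroup of finite index is needed. We also determine the finitely generated subgroups of right-angled Artin groups with this property. For subgroups of finite index in right-angled Coxeter groups such embeddings have been obtained by J. Audibert, S. Douba, G.-S. Lee, and L. Marquis.
\end{abstract}

\section*{Introduction}

A subgroup of $\SL_n(\Z)$ is called thin if it is Zariski dense in $\SL_n$ and has infinite index. We say that a group is \emph{thin in dimension $n$} if it is isomorphic to such a subgroup. It is a basic problem to decide which groups are thin, see \cite{Sa} and \cite{KLLR} for surveys.

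There is an elementary obstruction. If $n\geq 3$ is odd, then every nontrivial normal subgroup of a Zariski dense subgroup of $\SL_n(\Z)$ is again Zariski dense. A group which is thin in such a dimension therefore has the following property:
\begin{equation}\label{prime}
\mbox{It is nontrivial, and no two nontrivial normal subgroups, equal or not, commute.}
\end{equation}

Thin surface groups have been found in dimension 3 by D. D. Long, A. W. Reid, and M. Thistlethwaite in \cite{LRT}, and in all odd dimensions in \cite{LT}. For certain higher dimensional hyperbolic manifolds see \cite{BL}, which treats other lattices of $\SL_n(\R)$, and \cite{Le}. The result closest to ours is due to J. Audibert, S. Douba, G.-S. Lee, and L. Marquis. They show in \cite{ADLM} that an irreducible right-angled Coxeter group of rank $N\geq 3$ has, for every $n\geq N$, a subgroup of finite index which is thin in dimension $n$. Their embeddings are reflection representations in the sense of E. B. Vinberg \cite{V}, with integral nonsymmetrizable Cartan matrices.

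A general Coxeter group has no integral Cartan matrix, and its reflection representation may be rigid and orthogonal. By the work of F. Haglund and D. T. Wise \cite{HW1}, \cite{HW2} and of I. Agol \cite{Ag}, Coxeter groups and cubulated hyperbolic groups do embed into groups $\SL_n(\Z)$, but this gives no control of the Zariski closure. To our knowledge it has been open whether these groups are thin in general, even up to finite index and in a single dimension.

In this article we show that for the following three classes (\ref{prime}) is the only obstruction. Each of these groups is thin in dimension $n$ for all sufficiently large $n$:
\begin{itemize}
\item An irreducible Coxeter group of finite rank, which is neither finite nor affine (Theorem \ref{Cox}).
\item A nonelementary hyperbolic group without nontrivial finite normal subgroups, which acts properly and cocompactly on a CAT(0) cube complex. This includes the fundamental groups of all closed hyperbolic 3-manifolds (Theorem \ref{Hyp}).
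\item A finitely generated subgroup of a right-angled Artin group, which satisfies (\ref{prime}) (Theorem \ref{Art}).
\end{itemize}
These statements concern the group itself, including its torsion. On the other hand, our lower bounds for $n$ are much larger than the bound of \cite{ADLM}.

We add some remarks on the proofs. We embed the group $\Gamma$ into a semidirect product $\We\rtimes Q$, where $\We$ is a right-angled Coxeter group and $Q$ is a finite group of diagram automorphisms. Then we restrict reflection representations of $\We$ to $\Gamma$. Such restrictions have been used in \cite{DFWZ} to construct Anosov representations. Here we use an affine space of $Q$-invariant Cartan matrices. Its integral points with sufficiently negative entries are Zariski dense, and they give faithful representations. To reach every large dimension we prescribe linear relations among the simple roots and among the simple coroots.

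The main difficulty is that the image of $\Gamma$ contains no reflections, so that the known criteria for the Zariski density of reflection groups do not apply. We leave the region of faithful representations, and let the simple reflections collide in pairs. In the limit the representation factors through $Q$, and its derivative depends only on certain cohomology classes of a subgroup of finite index. In Section \ref{S2} we give conditions on these classes under which the derivative generates $\slie_n$. In Section \ref{S3} we verify the conditions by means of the trees dual to the walls of a cube complex.

\tableofcontents

\section{Some results on Lie algebras and on graphs}\label{S1}

Let $V$ be a complex linear space of finite dimension at least 2. We call an eigenvalue $\lambda$ of $M\in\End(V)$ \emph{isolated} if it is algebraically simple, and
\[
\lambda-\mu\neq\nu-\nu'\quad\mbox{for all eigenvalues }\mu,\nu,\nu'\mbox{ of }M\mbox{ with }\mu\neq\lambda,\ \nu\neq\lambda .
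\]
The endomorphisms which have an isolated eigenvalue form an open set in the usual topology. The next lemma is a variant of the classical way to generate a simple Lie algebra from a regular element.

\begin{lem}\label{Lie}
Let $\g\subseteq\slie(V)$ be a Lie subalgebra which acts irreducibly on $V$. If some $M\in\g$ has an isolated eigenvalue, then $\g=\slie(V)$.
\end{lem}
\Proof Write $V=\C v\oplus V_1$, where $v$ is an eigenvector for the isolated eigenvalue $\lambda$, and $V_1$ is the sum of the other generalized eigenspaces. The generalized eigenspaces of $\mathrm{ad}\,M$ for the values $\lambda-\mu$, $\mu\neq\lambda$, add up to $\Hom(V_1,\C v)$. Those for the values $\mu-\lambda$ add up to $\Hom(\C v,V_1)$. Hence $\g$ is the sum of its intersections with these two spaces and with the block diagonal endomorphisms.

Write $\g\cap\Hom(\C v,V_1)=\Hom(\C v,V_2)$. Each of the three summands of $\g$ preserves $\C v\oplus V_2$. Thus $V_2=V_1$. Dually, $\g$ contains $\Hom(V_1,\C v)$. These two spaces generate $\slie(V)$.
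\qed

\begin{lem}\label{roots}
Let $k\geq 3$ be odd. Let $m_1,\ldots,m_r$ be nonzero polynomials on a finite dimensional complex linear space $Z$, such that no quotient $m_i/m_j$, $i\neq j$, is the $k$-th power of a rational function. Then there exists $z\in Z$ such that every endomorphism with a characteristic polynomial $x^d\prod_i(x^k-m_i(z))$, $d\geq 0$, has an isolated eigenvalue.
\end{lem}
\Proof Choose holomorphic $k$-th roots $\lambda_i$ of $m_i$ on a small ball. They belong to different characters of the Galois group of the Kummer extension which they generate. Hence they are linearly independent over $\C$. Choose $z$ in the ball at which none of the finitely many nonzero sums of at most four functions $\pm\zeta\lambda_i$, $\zeta^k=1$, vanishes. Then $\lambda_1(z)$ is a simple eigenvalue.

Suppose that it is not isolated. Comparing the coefficients of $\lambda_1$ we find
\[
1+\zeta_1=\zeta_2+\zeta_3,\qquad \zeta_2\neq 1,\quad\zeta_3\neq 1,
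\]
where each $\zeta_j$ is zero or a $k$-th root of unity. The left side is nonzero because $k$ is odd. Two unit vectors are determined by their sum if it is nonzero. Therefore some $\zeta_j$ is zero. A relation with two nonzero terms is excluded, and one with three nonzero terms contains a primitive sixth root of unity. This is impossible for odd $k$.
\qed

Graphs in the next lemma may have loops and multiple edges. An oriented edge $e$ of a graph $G$ defines a class $c_e\in H^1(G,\Z)$, which counts with signs how often a cycle runs through $e$. The first part of the proof is the argument with atoms of W. Mader and M. E. Watkins.

\begin{lem}\label{graph}
Let $G$ be a finite connected graph, whose automorphism group is transitive on the unoriented edges. Suppose that all degrees are at least 2, and that at least three vertices have degree at least 3.
\begin{itemize}
\item[(a)] Every $c_e$ takes the value 1, and there are three edges with pairwise linearly independent classes.
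\item[(b)] If $\tau$ is an automorphism such that $c_{\tau e}$ is proportional to $c_e$ for all $e$, then $\tau$ is the identity.
\end{itemize}
\end{lem}
\Proof By suppressing the vertices of degree 2 we may assume that all degrees are at least 3. There are no loops, since otherwise every edge would be a loop.

We show that every nonempty proper set $U$ of vertices is left by $d(U)\geq 3$ edges. Suppose not. Among the sets with minimal $d(U)$ choose one of least cardinality. It contains at most half of the vertices. If a translate $U'$ meets $U$, then $U\cup U'$ is proper, and $d(U\cap U')+d(U\cup U')\leq 2d(U)$ gives $U'=U$. Since $d(U)\leq 2$, some edge has both ends in $U$. So every edge has both ends in a translate of $U$. For an edge which leaves $U$ this is a contradiction.

A linear relation among the classes of at most two different edges is the coboundary of a nonconstant function. Its level sets would have $d(U)\leq 2$. Hence different edges have independent classes, and every edge lies on a circuit. This shows (a), and that $\tau$ in (b) preserves every unoriented edge. Some vertex has two different neighbors, and is therefore fixed. Since $G$ is connected and has no loops, $\tau$ is the identity.
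\qed

\section{Zariski dense subgroups of extended linear Coxeter groups}\label{S2}

\subsection{Admissible embeddings}

An \emph{alphabet} is a set $I$ with a fixed point free involution $i\mapsto\bar\imath$ and a reflexive symmetric relation $\perp$, such that $i\perp j$ implies $\bar\imath\perp j$. It defines the right-angled Artin group
\[
A_I:=\langle\, g_i,\ i\in I\mid g_ig_{\bar\imath}=1,\ \ g_ig_j=g_jg_i\mbox{ if }i\perp j\,\rangle .
\]
Let a finite group $Q$ act on a finite alphabet $I$. Let $\varphi:\Gamma\to A_I\rtimes Q$ be an injective homomorphism, whose projection to $Q$ is surjective. Set $\Gamma_0:=\varphi^{-1}(A_I)$. The exponent sum of $g_i$ gives a homomorphism $c_i=-c_{\bar\imath}:\Gamma_0\to\Z$. If $\gamma\in\Gamma$ projects to $q\in Q$, then $c_{qi}(\gamma\delta\gamma^{-1})=c_i(\delta)$ for all $\delta\in\Gamma_0$.

We call $i,j\in I$ \emph{joined} if $i\not\perp j$, and $c_i$, $c_j$ are linearly independent. In this way $I$ becomes a graph on which $Q$ acts.

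\begin{defn}\label{adm}
The embedding $\varphi$ is called admissible if the following hold:
\begin{itemize}
\item[(a)] The graph $I$ is connected and not bipartite.
\item[(b)] For every $q\in Q\setminus\{1\}$ there exists $i\in I$ such that $c_{qi}$ and $c_i$ are linearly independent.
\end{itemize}
\end{defn}

The aim of this section is the following theorem.

\begin{thm}\label{main}
A group which has an admissible embedding is thin in dimension $n$ for all sufficiently large $n$.
\end{thm}

We fix an admissible embedding. Let $Z\subseteq\C^I$ be the span of the vectors $z(\delta):=(c_i(\delta))_{i\in I}$, $\delta\in\Gamma_0$. We regard the $c_i$ as linear forms on $Z$. They are nonzero by (a). By (b) the group $Q$ acts faithfully on the set of lines $\Lambda:=\{\C c_i\mid i\in I\}$.

We also fix a closed walk $i_1,\ldots,i_k$ of odd length $k$ in the graph $I$, with indices modulo $k$, such that:
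\begin{itemize}
\item[(W1)] Every vertex occurs at least $2|Q||I|+3$ times.
\item[(W2)] The numbers $|\{j\mid c_{i_j}\in\lambda\}|$, $\lambda\in\Lambda$, are pairwise different.
\end{itemize}
An odd closed walk with (W1) exists by (a). We may insert detours which run back and forth along an edge. Since the graph is connected and not bipartite, the resulting changes of the numbers in (W2) span $\R^\Lambda$. So (W2) can be achieved as well.

\subsection{A family of root bases with linear relations}\label{family}

Let $n>8|Q|^2|I|$ be large. Choose $0\leq b<2|Q|$ such that $2|Q|$ divides $n+b$. Take a set $L$ of $(n+b)/(2|Q|)$ elements, called \emph{layers}, together with a map $\iota:L\to I$, as follows. There are $b$ disjoint subsets of $L$, called \emph{packs}, each of which is mapped bijectively onto $I$. Their layers are called \emph{special}, the remaining layers are called \emph{ordinary}. There are different ordinary layers $l_1,\ldots,l_k$ with $\iota(l_j)=i_j$. On the other ordinary layers $\iota$ is arbitrary.

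Set $P:=Q\times L$ and $\iota(q,l):=q\,\iota(l)$. The group $Q$ acts on $P$ by left multiplication. We use the words layer, pack, special, and ordinary also for the corresponding subsets and elements of $P$.

Let $\We$ be the right-angled Coxeter group with generators $\sigma_s$, $s\in S:=P\times\{+,-\}$, in which two different generators $\sigma_{p,\epsilon}$, $\sigma_{p',\epsilon'}$ commute exactly if $p\neq p'$ and $\iota(p)\perp\iota(p')$. We get a $Q$-equivariant homomorphism $A_I\to\We$ by
\begin{equation}\label{emb}
g_i\mapsto\prod_{\iota(p)=i}\sigma_{p,+}\sigma_{p,-}\prod_{\iota(p)=\bar\imath}(\sigma_{p,+}\sigma_{p,-})^{-1},
\end{equation}
where the factors commute. It is injective: If we keep one $p$ over each pair $\{i,\bar\imath\}$ and kill the generators of all other $p$, we obtain the standard embedding of a graph product of infinite cyclic groups into the graph product of infinite dihedral groups, see \cite{HsW}. From now on we regard $\Gamma$ as a subgroup of $\We\rtimes Q$.

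Let $E$ be the complex linear space with base $e_p,u_p$, $p\in P$, permuted by $Q$, and with dual base $e_p^*,u_p^*$. Set $E_p:=\C e_p+\C u_p$. Let $K$ be the span of the vectors $\sum_{p\in\Pi}u_p$, where $\Pi\subseteq P$ runs through the packs. Then
\[
V:=E/K
\]
has dimension $n$. We take $\alpha_{p,\pm}:=e_p\pm u_p$ as simple roots.

Let $\cA$ be the affine space of all $Q$-invariant complex matrices $a=(a_{st})_{s,t\in S}$ such that $a_{ss}=2$, such that $a_{st}=0$ if $\sigma_s\neq\sigma_t$ commute, and such that
\begin{equation}\label{rel}
\sum_{p\in\Pi}\big(a_{s,(p,+)}-a_{s,(p,-)}\big)=0=\sum_{p\in\Pi}\big(a_{(p,+),s}-a_{(p,-),s}\big)
\end{equation}
for all $s\in S$ and all packs $\Pi$. For $a\in\cA$ the linear forms $\alpha_s^\vee$ with $\alpha_s^\vee(\alpha_t)=a_{st}$ vanish on $K$. The reflections $1-\alpha_s\otimes\alpha_s^\vee$ and the permutation action of $Q$ define a representation $\rho_a$ of $\We\rtimes Q$ on $V$, which depends polynomially on $a$.

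We have $\rho_a(\Gamma)\subseteq\SL(V)$. Indeed, the words (\ref{emb}) have even length, $E$ is the sum of two copies of a permutation representation of $Q$, and $Q$ acts trivially on $K$. If $a$ is integral, then $\rho_a$ preserves the lattice in $V$ spanned by the $\alpha_s$, so that $\rho_a(\Gamma)\subseteq\SL_n(\Z)$.

The next theorem is a particular case of Theorems 2 and 5 of \cite{V}. For the formulation which allows linear relations among roots and coroots see also Subsection 3.1 of \cite{Mo}.

\begin{thm}\label{Vin}
Let $\alpha_s$ and $\alpha_s^\vee$, $s\in S$, be vectors and linear forms of a finite dimensional real linear space. Suppose that $\alpha_s^\vee(\alpha_s)=2$, and that for $s\neq t$ we have $\alpha_s^\vee(\alpha_t)=0$ if $\sigma_s,\sigma_t$ commute, and $\alpha_s^\vee(\alpha_t)\leq-2$ otherwise. Suppose that $C:=\{x\mid\alpha_s^\vee(x)>0\mbox{ for all }s\}$ is nonempty. Then $wC\cap C=\emptyset$ for all $w\in\We\setminus\{1\}$.
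\end{thm}

\begin{prop}\label{faithful}
The integral matrices $a$ for which $\rho_a$ is faithful are Zariski dense in $\cA$.
\end{prop}
\Proof Call $(s,t)$ a free position if $\sigma_s$ and $\sigma_t$ do not commute. Let $a\in\cA$ be integral with entries at most $-3$ in all free positions. Then $-\sum_s\alpha_s\in C$. The group $Q$ preserves $C$ and acts faithfully on $V$. Hence $\rho_a$ is faithful by Theorem \ref{Vin}.

Define a symmetric matrix $\beta$, supported on the free positions, as follows. If $p\neq p'$ lie in the same pack, its entries in the free positions $((p,\epsilon),(p',\epsilon))$ are $-2$. If $p$ is special, its entry in $((p,+),(p,-))$ is $-r_p$, where $r_p\geq 1$ is the number of $p'$ in the pack of $p$ with $\iota(p)\not\perp\iota(p')$. In all other free positions the entry is $-1$. Then $\beta$ is $Q$-invariant and satisfies (\ref{rel}).

For every integral $a\in\cA$ the representation $\rho_{a+N\beta}$ is faithful for all large integers $N$. So the Zariski closure in question contains all integral points of $\cA$. These are dense, because $\cA$ is defined over $\Q$ and has an integral point: Take $a_{(p,\epsilon),(p',\epsilon')}=2$ for $p=p'$, and $0$ otherwise.
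\qed

\subsection{The collision of the simple reflections}

For $X\in\End(E)$ we denote by $X_{pp'}\in\Hom(E_{p'},E_p)$ its blocks. Let $\cL$ be the linear space of all $Q$-equivariant $X\in\End(E)$ with the following properties:
\begin{itemize}
\item[(L1)] $X_{pp'}=0$ if $p\neq p'$ and $\iota(p)\perp\iota(p')$. Every $X_{pp}$ has trace zero.
\item[(L2)] For special $p$ we have $e_p^*Xe_p=u_p^*Xu_p=0$, and $u_p^*Xe_p$ has the same value for all special $p$.
\item[(L3)] For every pack $\Pi$ we have $X\sum_{p\in\Pi}u_p=0$ and $\sum_{p\in\Pi}e_p^*X=0$.
\end{itemize}
For $z\in Z$ let $D_z\in\End(E)$ act on $E_p$ by the scalar $c_{\iota(p)}(z)$. For $X\in\cL$ the endomorphisms $D_zX$ vanish on $K$ and have trace zero. We denote by $\g_X\subseteq\slie(V)$ the Lie algebra generated by the induced endomorphisms of $V$.

\begin{prop}\label{collision}
Suppose that $\g_X=\slie(V)$ for some $X\in\cL$. Then $\Ad\,\rho_a(\Gamma)$ spans $\End(\slie(V))$ for all $a$ in a nonempty Zariski open subset of $\cA$.
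\end{prop}
\Proof The conditions on $X$ and on $a$ are Zariski open. The map with $e_p\mapsto u_p\mapsto 0$ for all $p$ lies in $\cL$. So we may assume $u_p^*Xe_p\neq 0$ for all $p$. We scale $X$ such that this number is 2 for special $p$. For ordinary $p$ we change the base of $E_p$, replacing $u_p$ by $\frac12X_{pp}e_p$. The forms $f_p:=u_p^*X$ and $h_p:=-e_p^*X$ now satisfy
\[
f_p(e_p)=2,\qquad f_p(u_p)=h_p(e_p)=0\qquad\mbox{for all }p\in P .
\]
For $t\in\C$ set
\[
\alpha_{p,\pm}(t):=e_p\pm tu_p,\qquad
\alpha_{p,\pm}^\vee(t):=\big(1-\tfrac12t^2h_p(u_p)\big)f_p\pm th_p .
\]
By (L1) and (L3) the matrix $a(t)$ of their pairings lies in $\cA$. The corresponding reflections and $Q$ give a representation $\rho^t$ on $V$, polynomial in $t$. For $t\neq 0$ it is conjugate to $\rho_{a(t)}$ by the map $e_p\mapsto e_p$, $u_p\mapsto tu_p$, which preserves $K$.

With $\sigma:=1-e_p\otimes f_p$ and $R:=u_p\otimes f_p+e_p\otimes h_p$ we have $\rho^t(\sigma_{p,\pm})=\sigma\mp tR+O(t^2)$. Moreover, $\sigma R=-R\sigma=u_p\otimes f_p-e_p\otimes h_p$, which is $X$ followed by the projection onto $E_p$. From (\ref{emb}) we find
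\[
\rho^t(\delta)=1+2t\,D_{z(\delta)}X+O(t^2)\qquad\mbox{for all }\delta\in\Gamma_0 .
\]
Thus $(\Ad\,\rho^t(\delta)-1)/(2t)$ tends to $\mathrm{ad}(D_{z(\delta)}X)$ as $t\to 0$. These limits act irreducibly on $\slie(V)$. By Burnside's theorem finitely many words in them span $\End(\slie(V))$. The corresponding words still span for small $t\neq 0$.
\qed

\subsection{The irreducibility of the limit}

\begin{prop}\label{small}
There exists $X\in\cL$ such that every proper $\g_X$-submodule of $V$ has dimension less than $n/2$.
\end{prop}
\Proof Write $E=E'\oplus F\oplus U$, where $E'$ is the sum of the $E_p$ for ordinary $p$, and $F$, $U$ are spanned by the $e_p$, $u_p$ for special $p$, respectively. We construct $X$ in the form $H+\varepsilon Y+\Delta$.

(a) Choose real numbers $\eta_l$ for the ordinary layers $l$, linearly independent over $\Q$. For $p$ in such a layer set $He_p:=\eta_le_p$ and $Hu_p:=-\eta_lu_p$. Let $H$ vanish on $F\oplus U$. Let $\Delta$ vanish on $E'\oplus F$, and for special $p$ set
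\[
\Delta u_p:=\sum_{p'}(e_p-e_{p'}),
\]
where $p'$ runs through the elements of the pack of $p$ for which $\iota(p')$ is joined to $\iota(p)$. On each pack this is the Laplacian of a connected graph. So $\Delta|_U$ has kernel $K$, and its image consists of the vectors of $F$ with coordinate sum zero on every pack. We have $H,\Delta\in\cL$.

Set $x_{q,j}:=e_{(q,l_j)}$. We \emph{link} base vectors of $E'$ by the following rules:
\begin{itemize}
\item For all $q$ and $j$ we link $x_{q,j}$ with $x_{q,j+1}$.
\item Let $l$ be an ordinary layer, and let $y\in\{e_{(1,l)},u_{(1,l)}\}$ be different from all $x_{1,j}$. For every $g\in Q$ we choose $j$ such that $gi_j$ is joined to $\iota(l)$, and we link $qy$ with $x_{qg,j}$ for all $q\in Q$.
\end{itemize}
By (W1) we can arrange that the indices chosen for one layer $l$ are pairwise different, and that they avoid $j'-1,j',j'+1$ if $l=l_{j'}$. Then every base vector is linked with at most one base vector of each layer. The only links between the layers $l_j$ and $l_{j+1}$ come from the first rule. The links make the base of $E'$ into a connected graph.

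Let $Y$ have the entry 1, in both directions, at every link. In addition, choose for every special layer $l$ an index $j$ with $i_j$ joined to $\iota(l)$, different indices for different layers. This is possible by (W1). Add $u_{(q,l)}$ to $Yx_{q,j}$ for all $q$. Let $Y$ vanish on $F\oplus U$. Then $Y\in\cL$.

(b) The operators $D_z(H+\varepsilon Y)$ lie in $\Hom(E',E'\oplus U)$, regarded as a subalgebra of $\End(E)$. We show that they generate this algebra for small $\varepsilon\neq 0$. For $\varepsilon\to 0$ we have
\[
\varepsilon^{-1}\big[D_z(H+\varepsilon Y),D_{z'}(H+\varepsilon Y)\big]\ \longrightarrow\ B:=(D_zYD_{z'}-D_{z'}YD_z)H .
\]
The nonzero entries of $Y$ only connect vectors whose letters are joined. So we can fix $z,z'$ such that $B$ has nonzero entries exactly where $Y$ has. It is sufficient to show that the algebra $\cB$ generated by $B$ and by all $D_{z''}H$, $z''\in Z$, is $\Hom(E',E'\oplus U)$.

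The diagonal entries of $D_{z''}H$ on $E'$ are the nonzero linear forms $\pm\eta_lc_{\iota(p)}$. Two of them can only coincide if their layers and their lines in $\Lambda$ coincide. Hence $\cB$ contains, for every ordinary layer $l$ and $\lambda\in\Lambda$, the projection $\pi_{l,\lambda}$ onto the sum of the $E_p$ with $p$ in the layer $l$ and $c_{\iota(p)}\in\lambda$. Set $\pi_j:=\pi_{l_j,\C c_{i_j}}$. The product
\[
\pi_1B\pi_kB\cdots B\pi_2B\pi_1
\]
is diagonal. Its nonzero entries belong to those $x_{q,1}$ for which $q$ fixes all lines $\C c_{i_j}$. This forces $q=1$. So $\cB$ contains the diagonal matrix unit of $x_{1,1}$.

Suppose that $\cB$ contains the diagonal matrix unit of $x$, and that $y$ is linked with $x$. Multiplying by $B$ and by the projection onto the layer of $y$ we get the matrix units from $x$ to $y$ and from $y$ to $x$. By connectedness $\End(E')\subseteq\cB$. Every base vector of $U$ is, up to a nonzero factor, the $U$-component of some $Bx_{q,j}$. Thus also $\Hom(E',U)\subseteq\cB$.

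(c) Fix such an $\varepsilon$. Let $N\subseteq E$ be invariant under all $D_zX$, and not contained in $F\oplus U$. These operators vanish on $F$, and act on $E/F$ as the operators in (b). Hence $N+F=E$. It follows that $N$ contains $D_z\Delta U$ for all $z$. On each pack these spaces include two different hyperplanes, since the forms $c_i$ are nonzero and not all proportional. Therefore $F\subseteq N$ and $N=E$.

So every proper submodule of $V$ lies in the image of $F\oplus U$, whose dimension is at most $2b|Q||I|<n/2$.
\qed

\begin{prop}\label{irr}
For all $X$ in a nonempty Zariski open subset of $\cL$ the Lie algebra $\g_X$ acts irreducibly on $V$.
\end{prop}
\Proof Since Grassmannians are complete, the elements of $\cL$ with the property of Proposition \ref{small} form a nonempty Zariski open set $\Omega$. The elements with kernel $K$ form a Zariski open set $\Omega_1$. It contains $H+\Delta+\sum_{p\ \mathrm{special}}u_p\otimes e_p^*$.

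Let $J$ interchange $e_p$ and $u_p$ for all $p$. Then $X\mapsto X^\dagger:=JX^TJ$ is a linear involution of $\cL$. Let $X\in\Omega\cap\Omega^\dagger\cap\Omega_1$. By (L3) the map $X$ induces an isomorphism from $V$ onto the annihilator $(JK)^\perp$ with respect to the standard bilinear form. It carries $D_zX$ to $XD_z$. The transpose of $XD_z$ on $(JK)^\perp$ is $D_zX^T$ on $E/JK$, and $J$ carries this to $D_zX^\dagger$ on $V$.

Hence a $\g_X$-submodule of dimension $d$ gives a $\g_{X^\dagger}$-submodule of dimension $n-d$. For $0<d<n$ both numbers would be less than $n/2$, which is not possible.
\qed

\subsection{The proof of Theorem \ref{main}}

Define $X_1\in\cL$ by $X_1x_{q,j}:=x_{q,j+1}$, and by zero on the other base vectors. The characteristic polynomial of $D_zX_1$ on $V$ is a power of $x$ times
\[
\prod_{q\in Q}\big(x^k-m_q(z)\big),\qquad m_q:=\prod_{j=1}^kc_{qi_j}.
\]
The multiplicities of the linear factors of $m_q$ lie strictly between $0$ and $k$. By (W2), and since $Q$ acts faithfully on $\Lambda$, these multiplicities determine $q$. So Lemma \ref{roots} applies. There is $z\in Z$ such that $D_zX$ has an isolated eigenvalue on $V$ for $X=X_1$, and hence for all $X\in\cL$ near $X_1$. By Proposition \ref{irr} and Lemma \ref{Lie} one of these $X$ satisfies $\g_X=\slie(V)$.

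Propositions \ref{faithful} and \ref{collision} now give an integral $a\in\cA$ such that $\rho_a:\Gamma\to\SL_n(\Z)$ is faithful, and $\Ad\,\rho_a(\Gamma)$ is irreducible on $\slie(V)$. The group $\Gamma$ is infinite. So the Lie algebra of the Zariski closure of $\rho_a(\Gamma)$ is a nonzero invariant subspace, and thus equal to $\slie(V)$. Finally, $\Gamma_0$ has infinite abelianization, whereas the subgroups of finite index in $\SL_n(\Z)$, $n\geq 3$, have finite abelianization by property (T). Hence $\rho_a(\Gamma)$ is thin.
\qed

\section{Groups acting on cube complexes}\label{S3}

\subsection{Special actions and some known results}

Let $\Sigma$ be a CAT(0) cube complex. We call its hyperplanes \emph{walls}. A group $\Gamma_1$ acts \emph{specially} on $\Sigma$ if it acts freely, and the quotient is special with two-sided hyperplanes. This property passes to subgroups. If there are finitely many orbits of walls, two-sidedness can be achieved in a finite cover, see Section 3 of \cite{HW1}.

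Let $\Gamma_1$ act specially, and let $\cE$ be an invariant set of walls. The $\Gamma_1$-orbits of the half-spaces bounded by walls of $\cE$ form an alphabet $I(\cE,\Gamma_1)$. The involution is the complement, and $i\perp j$ if $j\in\{i,\bar\imath\}$, or if a wall of $i$ crosses a wall of $j$. Along an edge path from $x$ to $y$ we write down $g_i$ whenever we enter a half-space of the orbit $i$. The product $w(x,y)$ depends only on $x$ and $y$. For a base vertex $x_0$ we get a homomorphism
\[
\varphi_\cE:\Gamma_1\to A_{I(\cE,\Gamma_1)},\qquad\delta\mapsto w(x_0,\delta x_0).
\]
A change of $x_0$ conjugates it. We use the following facts:
\begin{itemize}
\item[(S1)] No element of $\Gamma_1$ maps a half-space to its complement, or a wall to a wall crossing it.
\item[(S2)] If two walls do not cross and are not separated by a third wall, then no $\Gamma_1$-translates of them cross.
\item[(S3)] If $\cE$ is the set of all walls, then $\varphi_\cE$ is injective.
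\item[(S4)] The stabilizer of a half-space is an intersection of subgroups of finite index in $\Gamma_1$.
\item[(S5)] Every nontrivial element of $\Gamma_1$ translates a combinatorial geodesic, called an axis.
\end{itemize}
Here (S1) and (S2) belong to the definition. By Section 4 of \cite{HW1} the map $x\mapsto w(x_0,x)$, taken for all walls, embeds $\Sigma$ as a convex subcomplex into the universal cover of the Salvetti complex. This gives (S3). It also shows that the stabilizer of a half-space is the preimage of a conjugate of a standard subgroup. Such a subgroup is a retract of a residually finite group, which gives (S4). For (S5) see \cite{Ha}.

From now on $\Gamma$ is a finitely generated group acting on $\Sigma$, and $\Gamma_1$ is a normal subgroup of finite index which acts specially.

The walls of a $\Gamma_1$-orbit $O$ are the edges of a dual tree $T_O$, whose oriented edges are the half-spaces. We call $O$ and its walls \emph{essential} if $\Gamma_1$ fixes no vertex of $T_O$. In this case $T_O$ is a minimal $\Gamma_1$-tree without leaves, and each edge lies on the axis of a hyperbolic element. There are only finitely many essential orbits, because each of them contains a wall which separates $x_0$ from its image under one of finitely many generators of $\Gamma_1$. Every wall crossed by an axis as in (S5) is essential.

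The \emph{orbit graph} of $\cE$ has the $\Gamma_1$-orbits in $\cE$ as vertices. Two of them are adjacent if no wall of one crosses a wall of the other. By (S2) and induction on the number of separating walls we obtain:

\begin{lem}\label{conn}
Let $\cE$ be the set of all walls. If two walls do not cross, then their orbits lie in the same component of the orbit graph.
\end{lem}

We call two half-spaces $h,h'$, whose walls lie in essential orbits $O,O'$, \emph{equivalent} if some $\Gamma_1$-equivariant isomorphism $T_O\to T_{O'}$ maps $h$ to $h'$. This relation is compatible with complements and with the action of $\Gamma$. Equivalent half-spaces have the same stabilizer in $\Gamma_1$.

\begin{lem}\label{meet}
The intersection of finitely many equivalent half-spaces meets every $\Gamma_1$-orbit of vertices.
\end{lem}
\Proof Choose $\delta\in\Gamma_1$ with $\delta h\subsetneq h$ for one of them. Then this holds for all of them. For every vertex $x$ and all large $m$ they all contain $\delta^mx$.
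\qed

\subsection{The existence of admissible embeddings}

\begin{thm}\label{cube}
Suppose that $\Gamma$ is not virtually abelian and has no nontrivial finite normal subgroup. Let $\cE$ be a $\Gamma$-invariant set of essential walls with the following properties:
\begin{itemize}
\item[(i)] $\varphi_\cE$ is injective on $\Gamma_1$.
\item[(ii)] The orbit graph of $\cE$ is connected.
\item[(iii)] If $h$ is bounded by a wall of $\cE$ and is equivalent to $\gamma h$, $\gamma\in\Gamma$, then the walls of $h$ and $\gamma h$ do not cross.
\end{itemize}
Then $\Gamma$ has an admissible embedding. In particular, it is thin in dimension $n$ for all sufficiently large $n$.
\end{thm}
\Proof The letters $O,O'$ denote $\Gamma_1$-orbits in $\cE$. We write $\ell_O$ for the translation length function of $\Gamma_1$ on $T_O$.

(a) We first show that no $T_O$ is a line. Suppose that $T_O$ is a line, and let $O'$ be adjacent to $O$. In the tree dual to $O\cup O'$ the edges from $O$ span an invariant line. Since $O'$ is essential, this line contains an edge from $O'$, and hence all of them. So $T_{O'}$ is a line. By (ii) all the trees are lines. An element which acts trivially on all of them is trivial by (S5) and (i). Thus $\Gamma_1$ is virtually abelian, which has been excluded.

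(b) Let $\Gamma_2\subseteq\Gamma_1$ be a normal subgroup of finite index in $\Gamma$. Then $G_O:=T_O/\Gamma_2$ is a finite connected graph, on whose edges $\Gamma_1$ acts transitively. There is a natural surjection $\Gamma_2\to\pi_1(G_O)$, which kills the elliptic elements. We identify $H^1(G_O,\Z)$ with a subgroup of $\Hom(\Gamma_2,\Z)$. Each of the following two properties holds for all sufficiently small $\Gamma_2$.

First, $G_O$ satisfies the assumptions of Lemma \ref{graph}. By (S4), finitely many given half-spaces lie in different $\Gamma_2$-orbits if $\Gamma_2$ is small. With (a) we find that all degrees of $G_O$ are at least 2, and that one is at least 3. Then $G_O$ has a connected covering of degree 3, and we make $\Gamma_2$ smaller than the corresponding subgroup.

Second, let $\delta\in\Gamma_1$ be given. Then
\begin{equation}\label{length}
\sum_e|c_e(\delta^m)|=2m\,\ell_O(\delta)\qquad\mbox{if }m>0\mbox{ and }\delta^m\in\Gamma_2,
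\end{equation}
where $e$ runs through the oriented edges of $G_O$. This is clear if $\delta$ is elliptic. Otherwise, by (S4), its axis in $T_O$ maps locally injectively to $G_O$ for small $\Gamma_2$. By the theorem of M. Hall, see \cite{St}, the resulting immersed loop lifts to an embedded loop in a finite covering. For $\Gamma_2$ inside the corresponding subgroup, the image of the axis runs through no edge in both directions. This gives (\ref{length}).

For each pair $O,O'$ with $\ell_O\neq\ell_{O'}$ we choose $\delta$ with $\ell_O(\delta)\neq\ell_{O'}(\delta)$. We fix $\Gamma_2$ such that both properties hold for all orbits and all chosen elements.

(c) Set $I:=I(\cE,\Gamma_2)$, which is the set of oriented edges of all $G_O$. Let $Q$ be the group of permutations of $I$ induced by $\Gamma$. With $w$ taken for this alphabet we get a homomorphism
\[
\varphi:\Gamma\to A_I\rtimes Q,\qquad\gamma\mapsto\big(w(x_0,\gamma x_0),\,\gamma|_I\big).
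\]
On $\Gamma_2$ its composition with the natural map $A_I\to A_{I(\cE,\Gamma_1)}$ is $\varphi_\cE$. By (i) the kernel of $\varphi$ is finite, and hence trivial. The exponent sum $c_i$ restricts on $\Gamma_2$ to the class of the edge $i$.

By (S1) and Lemma \ref{graph} (a) the letters of one $G_O$ span a complete multipartite subgraph of $I$ with at least three parts. If $O'$ is adjacent to $O$, then every letter of $G_O$ is joined to some letter of $G_{O'}$. With (ii) this shows Definition \ref{adm} (a).

(d) To show Definition \ref{adm} (b) let $\gamma\in\Gamma$ be such that $c_{\gamma i}$ is proportional to $c_i$ for all $i\in I$. We have to prove that $\gamma$ fixes every letter. By Lemma \ref{graph} (a) we have $c_{\gamma i}=\pm c_i$ on $\Gamma_2$. Fix $O$ and set $O':=\gamma O$. The left sides of (\ref{length}) agree for $O$ and $O'$. By the choice of $\Gamma_2$ we get $\ell_O=\ell_{O'}$.

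These trees are not lines. They have no fixed end, because $\pi_1(G_O)$ is not abelian, so that some commutator is hyperbolic. By Theorem 3.7 of \cite{CM}, two minimal trees of this kind with the same length function admit a unique equivariant isometry. We obtain $\psi:T_{O'}\to T_O$, which is simplicial because it preserves the branch points. The automorphism of $G_O$ induced by $\psi\circ\gamma$ is the identity by Lemma \ref{graph} (b).

Let $h$ be a half-space of $O$. We have found that $\psi(\gamma'h)=h$ for some $\gamma'\in\Gamma_2\gamma$. So $h$ and $\gamma'h$ are equivalent. Their walls do not cross by (iii). By Lemma \ref{meet} they intersect, and so do their complements. Hence one contains the other. If the inclusion were strict, a power of $\gamma'$ in $\Gamma_1$ would map $h$ to a different equivalent half-space. This would give a nontrivial equivariant automorphism of $T_O$, in contradiction to the uniqueness above. Thus $\gamma'h=h$, and $\gamma$ fixes the letter of $h$.
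\qed

\subsection{Coxeter groups}

\begin{thm}\label{Cox}
Let $W$ be the group of a Coxeter system of finite rank. The following are equivalent:
\begin{itemize}
\item[(i)] $W$ is irreducible, and neither finite nor affine.
\item[(ii)] $W$ is thin in dimension $n$ for all sufficiently large $n$.
\item[(iii)] $W$ is thin in some odd dimension $n\geq 3$.
\end{itemize}
\end{thm}
\Proof Clearly (ii) implies (iii), and (iii) implies (i) by (\ref{prime}). Suppose that (i) holds. Let $B$ be the invariant form of the standard geometric representation, with $B(\alpha,\alpha)=1$ for the roots $\alpha$.

By \cite{NR} the group $W$ acts on a CAT(0) cube complex $\Sigma$ whose half-spaces correspond equivariantly to the roots. Some vertex $x_0$ lies exactly in the half-spaces of the positive roots. Two different walls cross if and only if their reflections generate a finite group. By \cite{HW2} a normal subgroup $\Gamma_1$ of finite index acts specially. Since $\Gamma_1$ is torsion free, the finite subgroups of $W$ have bounded order. So $B$ takes only finitely many values on pairs of roots with crossing walls.

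By the theorem of Y. Benoist and P. de la Harpe \cite{BH}, the image of $W$ is Zariski dense in the orthogonal group of the quotient by the radical of $B$. This quotient has dimension at least 3. Hence $W$ is not virtually abelian, and
\begin{equation}\label{infinite}
\{B(\delta\alpha,\beta)\mid\delta\in\Gamma_1\}\mbox{ is infinite for all roots }\alpha,\beta .
\end{equation}
In particular, no root has a finite orbit. The parabolic closure of a finite normal subgroup is a finite normal subgroup generated by reflections. Therefore $W$ has no nontrivial finite normal subgroup.

Every wall is essential. Otherwise its tree $T_O$ is a star. The reflection in the wall preserves $O$ and reverses an edge of $T_O$. So $T_O$ is a single edge, in contradiction to (\ref{infinite}).

We apply Theorem \ref{cube} to the set of all walls. Its condition (i) is (S3). By (\ref{infinite}) any two orbits contain walls which do not cross, so (ii) follows from Lemma \ref{conn}. For (iii) suppose that $\alpha$ and $\beta$ are equivalent roots with crossing walls. Each of their two reflections interchanges the equivalence classes of $\alpha$ and $-\alpha$. So the product $\tau$ of the reflections preserves the class of $\alpha$. It is a rotation of finite order $m\geq 2$ on the plane spanned by $\alpha$ and $\beta$, and thus
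\[
\alpha+\tau\alpha+\cdots+\tau^{m-1}\alpha=0 .
\]
By Lemma \ref{meet}, applied to the orbit of $x_0$, some element of $\Gamma_1$ maps all these roots to positive roots. This is impossible.
\qed

\subsection{Hyperbolic groups}

\begin{thm}\label{Hyp}
Let $\Gamma$ be a nonelementary hyperbolic group without nontrivial finite normal subgroups, which acts properly and cocompactly on a CAT(0) cube complex. Then $\Gamma$ is thin in dimension $n$ for all sufficiently large $n$.
\end{thm}
\begin{rem}
By \cite{KM} and \cite{BW} the assumptions hold for the fundamental group of every closed hyperbolic 3-manifold.
\end{rem}
\Proof A CAT(0) cube complex is called essential if no half-space lies in a bounded neighborhood of its wall. By Theorem A of \cite{HT} and Section 3 of \cite{CS}, we can choose the complex $\Sigma$, still with a proper cocompact action, such that $\Sigma$ and all its walls are essential cube complexes. By Theorem 1.1 of \cite{Ag} a normal subgroup $\Gamma_1$ of finite index acts specially.

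If $\Gamma_1$ fixed a vertex of some $T_O$, then a half-space would miss an orbit of $\Gamma_1$. By cocompactness it would lie in a bounded neighborhood of its wall. Hence all walls are essential in our sense, and we apply Theorem \ref{cube} to the set of all walls. Condition (i) is (S3).

Suppose that (ii) fails. By Lemma \ref{conn} the walls split into two nonempty unions of orbits, such that every wall of the first crosses every wall of the second. By Lemma 2.5 of \cite{CS} the complex $\Sigma$ is then the product of the two dual complexes. Both are unbounded, which contradicts the hyperbolicity.

Suppose that two equivalent half-spaces have crossing walls. Their common stabilizer in $\Gamma_1$ acts cocompactly on the first wall, and preserves its intersection with the second. So the first wall lies in a bounded neighborhood of this intersection, and is not an essential cube complex. This contradiction shows (iii).
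\qed

\subsection{Subgroups of right-angled Artin groups}

\begin{thm}\label{Art}
A finitely generated subgroup $\Gamma$ of a right-angled Artin group is thin in dimension $n$ for all sufficiently large $n$ if and only if it satisfies (\ref{prime}).
\end{thm}
\Proof The necessity has been noted in the introduction. Suppose that (\ref{prime}) holds. Then $\Gamma$ is torsion free and not virtually abelian. It acts specially on the universal cover $\Sigma$ of the Salvetti complex, and we take $\Gamma_1=\Gamma$.

Let $\cE$ be the set of all essential walls. For $\delta\neq 1$ put the base vertex on an axis of $\delta$. The word of $\delta$ in the alphabet of all walls is nontrivial by (S3), and contains only letters from $\cE$. Hence $\varphi_\cE$ is injective.

Let $\cE_1,\ldots,\cE_r$ correspond to the components of the orbit graph. Then $A_{I(\cE,\Gamma)}$ is the direct product of the groups $A_{I(\cE_j,\Gamma)}$. So the kernels of the $\varphi_{\cE_j}$ intersect trivially. By (\ref{prime}) finitely many nontrivial normal subgroups have a nontrivial intersection. Therefore some $\varphi_{\cE_j}$ is injective. This set $\cE_j$ satisfies (i) and (ii) of Theorem \ref{cube}, and (iii) holds by (S1).
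\qed

\begin{thebibliography}{DFWZ}
\bibitem[Ag]{Ag} I. Agol, The virtual Haken conjecture, Doc. Math. 18 (2013).
\bibitem[ADLM]{ADLM} J. Audibert, S. Douba, G.-S. Lee, L. Marquis, Zariski-closures of linear reflection groups, preprint (2025).
\bibitem[BL]{BL} S. Ballas, D. D. Long, Constructing thin subgroups of $\SL(n+1,\R)$ via bending, Algebr. Geom. Topol. 20 (2020).
\bibitem[BH]{BH} Y. Benoist, P. de la Harpe, Adh\'erence de Zariski des groupes de Coxeter, Compos. Math. 140 (2004).
\bibitem[BW]{BW} N. Bergeron, D. T. Wise, A boundary criterion for cubulation, Amer. J. Math. 134 (2012).
\bibitem[CS]{CS} P.-E. Caprace, M. Sageev, Rank rigidity for CAT(0) cube complexes, Geom. Funct. Anal. 21 (2011).
\bibitem[CM]{CM} M. Culler, J. W. Morgan, Group actions on $\R$-trees, Proc. London Math. Soc. 55 (1987).
\bibitem[DFWZ]{DFWZ} S. Douba, B. Fl\'echelles, T. Weisman, F. Zhu, Cubulated hyperbolic groups admit Anosov representations, preprint (2023).
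\bibitem[HT]{HT} M. F. Hagen, N. W. M. Touikan, Panel collapse and its applications, Groups Geom. Dyn. 13 (2019).
\bibitem[Ha]{Ha} F. Haglund, Isometries of CAT(0) cube complexes are semi-simple, Ann. Math. Qu\'ebec 47 (2023).
\bibitem[HW1]{HW1} F. Haglund, D. T. Wise, Special cube complexes, Geom. Funct. Anal. 17 (2008).
\bibitem[HW2]{HW2} F. Haglund, D. T. Wise, Coxeter groups are virtually special, Adv. Math. 224 (2010).
\bibitem[HsW]{HsW} T. Hsu, D. T. Wise, On linear and residual properties of graph products, Michigan Math. J. 46 (1999).
\bibitem[KM]{KM} J. Kahn, V. Markovic, Immersing almost geodesic surfaces in a closed hyperbolic three manifold, Ann. of Math. 175 (2012).
\bibitem[KLLR]{KLLR} A. Kontorovich, D. D. Long, A. Lubotzky, A. W. Reid, What is \ldots\ a thin group?, Notices Amer. Math. Soc. 66 (2019).
\bibitem[Le]{Le} D. H. Lee, Zariski dense hyperbolic 3-manifold groups in $\SL(4,\Z)$, arXiv:2611.09051.
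\bibitem[LRT]{LRT} D. D. Long, A. W. Reid, M. Thistlethwaite, Zariski dense surface subgroups in $\SL(3,\Z)$, Geom. Topol. 15 (2011).
\bibitem[LT]{LT} D. D. Long, M. Thistlethwaite, Zariski dense surface groups in $\SL(2k+1,\Z)$, Geom. Topol. 28 (2024).
\bibitem[Mo]{Mo} C. Mokler, Invariant convex subcones of the Tits cone of a linear Coxeter group, arXiv preprint (2015).
\bibitem[NR]{NR} G. A. Niblo, L. D. Reeves, Cox
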